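\documentclass[superscriptaddress,twocolumn]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Sharp Counterfactual Bounds in Invariant Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In `Properties of Invariant Set Theory', Hance, Hossenfelder and Palmer rest the local causality of that model on a number-theoretic claim: a state with rational squared amplitudes and rational phases in one basis typically loses this property in a counterfactual basis. Their argument, like later versions, applies Niven's theorem to qubits and singlets. We here prove the claim for every pair of non-commuting bases in every finite dimension, and determine how frequent the exceptions can be. At resolution $p$, for bases that differ in $m$ vectors, the largest possible fraction of exceptions has order $(\log p)^{3g-m}/p^{2g}$, where $g=\lceil m/3\rceil$. In two small cases the logarithms are replaced by a factor $p^{o(1)}$. For a qubit with $p$ prime, only a bounded number of exceptions occur on the whole Bloch sphere. We also show that Niven's bound of eight angles holds for every non-constant sinusoid, and apply these results to Bell experiments.
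\end{abstract}

\maketitle

\section{Introduction}

Invariant Set Theory, hereafter {\sc IST}, is a deterministic model of quantum physics built on a discretised Hilbert space \cite{Palmer2020}. A measurement is possible in {\sc IST} only if the state, written in the measurement basis, has rational squared amplitudes and phases that are rational angles. A measurement that was not performed may fail this test, and is then regarded as inconsistent with the laws of physics.

Replying to a critique by Sen \cite{Sen}, Hance, Hossenfelder and Palmer \cite{HHP} argue that such failure is typical. They use it to account for complementarity, and to obtain the implication
\begin{equation}
\rho(\lambda|XY)\neq0\implies\rho(\lambda|XY')=0
\label{exclusion}
\end{equation}
for a Bell experiment with hidden variable $\lambda$, actual settings $X,Y$ and counterfactual setting $Y'$. Their case for local causality rests on (\ref{exclusion}).

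The tool behind these claims is Niven's theorem \cite{Niven}, that exactly eight rational angles have a rational cosine. Palmer has since developed the argument into the Impossible Triangle Corollary, which also underlies his Rational Quantum Mechanics \cite{Palmer2023,Palmer2025,Palmer2026a,Palmer2026b}. This corollary concerns three directions on the Bloch sphere. It assumes that two sides of the triangle they form have rational cosines and that the angle between these sides is rational, and excludes all but a few of the available values of that angle. It does not cover an arbitrary counterfactual basis or a higher dimension. Nor, to our knowledge, do the extensions of Niven's theorem in the mathematical literature, such as \cite{ConwayJones,Berger,Keilthy}.

The purpose of this paper is to replace the word `typical' by a sharp theorem. We allow any finite dimension and any change of basis, including one with transcendental entries or one tuned to the discretisation. We show that all exceptions are assembled from a bounded number of simple families, and by counting these we find the worst case to within a constant factor, apart from two small cases.

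We conclude that the exclusion of counterfactuals is a general property of the discretisation. Exceptions do exist, however, and in the worst case their frequency falls by a factor of about $p^2$ for every three basis vectors changed, where $p$ is the resolution.

\section{Discretisation of Hilbert Space}

We use the discretisation of \cite{HHP}. Let $\mu_p$ be the group of $p$th roots of unity. Working in the basis $e_1,\dots,e_d$ of the actual measurement, and normalising vectors to squared length $p$, we call $\psi\in\C^d$ a \emph{grid vector} if
\begin{equation}
\psi_j=\sqrt{n_j}\,z_j,\qquad z_j\in\mu_p,\qquad \sum_j n_j=p,
\end{equation}
with integers $n_j\geq0$. A \emph{grid state} is the ray of a grid vector. Each grid state contains exactly $p$ grid vectors, and the number of grid states has order $p^{2d-2}$.

We also need the rationality conditions with no restriction on denominators. Let $\Gamma$ be the multiplicative group of numbers $\sqrt q\,z$, where $q$ is a positive rational and $z$ is any root of unity. A \emph{$\Gamma$-vector} is one whose non-zero entries lie in $\Gamma$.

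The components of $\psi$ in a counterfactual basis are $U\psi$, for some unitary $U$. We say that a $\Gamma$-vector $\psi$ \emph{survives} $U$ if
\begin{equation}
U\psi=c\,\psi',\qquad |c|=1,
\label{survive}
\end{equation}
for some $\Gamma$-vector $\psi'$. The global phase $c$ is arbitrary. A grid state which does not survive has no counterfactual counterpart in {\sc IST}, at any resolution. A grid state survives \emph{strictly} if $\psi'$ can be taken to be a grid vector with the same $p$. Our upper bounds count all survivors, and our lower bounds count only strict ones.

A column or row of $U$ is \emph{shared} if it has a single non-zero entry, and so represents an outcome common to both measurements. Let $m(U)$ be the number of unshared columns, which is also the number of unshared rows. The measurements commute exactly when $m(U)=0$. Otherwise $2\leq m(U)\leq d$.

Throughout, the constants implied by $\ll$, $\gg$ and $\asymp$, and the word `bounded', depend only on $d$ and, where it appears, on an arbitrary $\epsilon>0$. They never depend on $U$ or $p$. We write $\tau(n)$ for the number of divisors of $n$, and recall that $\tau(n)\ll n^\epsilon$.

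\section{Counterfactuals in Any Dimension}

Let $S_p(d,m)$ be the largest fraction of grid states that survive $U$, taken over all $d\times d$ unitaries with $m(U)=m$. Our main result is the following.

\begin{theorem}
\label{main}
Let $2\leq m\leq d$, and put $g=\lceil m/3\rceil$ and $h=3g-m$. Unless $d=m=2$ or $d=m=4$, for all sufficiently large $p$,
\begin{equation}
S_p(d,m)\asymp\frac{(\log p)^h}{p^{2g}}.
\label{sharp}
\end{equation}
In the two remaining cases,
\begin{align}
p^{-2}&\ll S_p(2,2)\ll\tau(p^2)\,p^{-2},\label{qubit}\\
p^{-4}&\ll S_p(4,4)\ll p^{-4+\epsilon}.
\end{align}
The lower bounds hold for strict survival.
\end{theorem}

Consider first a qubit. This covers the Mach-Zehnder experiment of \cite{HHP}. It also covers their sequential Stern-Gerlach experiment, with the first device preparing the state and the other two supplying the bases. Niven's theorem leaves a few exceptions on each circle of latitude to which it applies, and so could at best give a fraction of order $1/p$. Equation (\ref{qubit}) leaves $p^{o(1)}$ exceptions on the entire sphere, for any two distinct axes. If $p$ is prime, as in \cite{Palmer2023}, then $\tau(p^2)=3$ and the number of exceptions is bounded by an absolute constant.

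For $d\geq3$, the theorem shows that the grid is rigid. Once more than a constant times $(\log p)/p^2$ of the grid states survive, $U$ can only permute and rephase the basis vectors.

Complementarity is strongest for mutually unbiased bases, and here we can say more.

\begin{theorem}
\label{mub}
Let $d\geq12$, and suppose every entry of $U$ has modulus $1/\sqrt d$. Then the number of surviving grid states is $\ll p^{d/2-1+\epsilon}$. The exponent $d/2-1$ is attained by the Hadamard transform on four or more qubits, whenever $d$ divides $p$.
\end{theorem}

For large $p$, the survivors thus number less than the fourth root of the size of the grid. We prove both theorems in Sections \ref{structure} and \ref{counting}.

\section{Rational Probabilities Alone}

The constants in Theorem \ref{main} are large, and the notion of survival refers to the phases of the counterfactual basis vectors. We therefore first give a bound with a small explicit constant which needs only one counterfactual probability to be rational. It applies to degenerate and noisy measurements as well.

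\begin{theorem}
\label{eight}
(a) For real $\alpha,\beta,\phi_0$ with $\beta\neq0$, the function $\alpha+\beta\cos(\phi-\phi_0)$ is rational at no more than eight rational angles $\phi$ modulo $2\pi$.

(b) Let $M$ be Hermitian, and fix amplitudes $r_j\geq0$ with $M_{jl}r_jr_l\neq0$ for some $j\neq l$. Among the vectors $\psi_j=r_jz_j$ with $z\in\mu_p^d$, at most a fraction $9/p$ have $\psi^\dagger M\psi\in\Q$.
\end{theorem}

Niven's own example shows that eight is optimal in (a), and hence that the constant in (b) cannot be lowered below eight. The proof compares an equation with its Galois conjugates, in the manner of Beukers and Smyth \cite{BeukersSmyth}.

\begin{proof}
(a) Write the function as $f(z)=\alpha+wz+\bar wz^{-1}$, with $w\neq0$ and $z=e^{i\phi}$. A \emph{solution} is a root of unity at which $f$ is rational. Call the two antipodal points where $f(z)=\alpha$ \emph{neutral}.

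Let $S$ be a finite set of at least five non-neutral solutions. After rotating by a root of unity, we may assume that $1\in S$. Let $\mu_N$ be the group generated by $S$. Three values of $f$ determine its coefficients, which therefore lie in $\Q(\mu_N)$. For an automorphism $\sigma$ of this field, let $f^\sigma$ have the conjugated coefficients. Then
\begin{equation}
f^\sigma(\sigma z)=f(z)\qquad(z\in S).
\end{equation}

Suppose $4\mid N$, and let $\sigma$ send a primitive $N$th root of unity to its negative. Then $\sigma z=\pm z$ on $S$. Both signs occur, since $S$ contains $1$ and generates $\mu_N$. One sign $\eta$ occurs at least three times, so $f^\sigma(\eta z)=f(z)$ identically. A point of $S$ with the other sign then has $f(z)=f^\sigma(-\eta z)=f(-z)$. It is neutral, a contradiction.

Hence $4\nmid N$, and we can take $\sigma$ to square the roots of odd order. Now $\sigma z=\pm z^2$ on $S$. Each of the equations $f^\sigma(\pm z^2)=f(z)$ has at most four roots, so $|S|\leq8$. This proves (a) when no solution is neutral.

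If some solution is neutral, then $\alpha\in\Q$. Rotating by a root of unity, we may place the neutral points at $\pm i$, so that $w$ is real. For solutions other than $\pm1,\pm i$, the numbers $z+z^{-1}=z^{-1}(1+z^2)$ have rational ratios, and $y=-z^2$ has order $n>2$. The number $1-y$ is a unit unless $n$ is a power of a prime $\ell$, in which case its $\ell$-adic valuation is $1/\varphi(n)\leq1/2$. All its valuations therefore lie in $[0,1/2]$. A rational ratio has integer valuations, so each ratio is $\pm1$. These solutions thus share one value of $|\cos\phi|$, and there are at most four of them. Adding $\pm1,\pm i$ gives at most eight.

(b) As a function of $z_j$, the expectation has the form $f(z_j)$ with $w=r_j\sum_{k\neq j}r_k\bar z_kM_{kj}$. With the other phases fixed, at most one value of $z_l$ gives $w=0$. When $w\neq0$, at most eight values of $z_j$ are solutions. The fraction is at most $1/p+8/p$.
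\end{proof}

\section{Structure of the Exceptions}
\label{structure}

The support of a vector is the set of its non-zero coordinates. We call $\psi\neq0$ \emph{decomposable} if it is the sum of two non-zero vectors with disjoint supports whose images under $U$ also have disjoint supports. If $\psi$ survives, so do both parts. Every survivor is therefore a sum of indecomposable survivors, its \emph{pieces}, whose supports are pairwise disjoint in both bases.

\begin{theorem}
\label{families}
For every unitary $U$ there is a list of boundedly many $\Gamma$-vectors $v$ such that each indecomposable survivor has the form
\begin{equation}
\psi_j=\gamma\,x_jv_j
\label{family}
\end{equation}
for some $v$ in the list, some $\gamma\in\Gamma$ and positive rationals $x_j$.
\end{theorem}

We need two lemmas. The first is a variant of Mann's theorem on vanishing sums of roots of unity \cite{Mann}; see \cite{ConwayJones,DZ} for refinements. We include a proof because our coefficients range over all square roots. A vanishing sum is \emph{minimal} if no non-empty proper subsum vanishes.

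\begin{lemma}
\label{mann}
For each $n\geq2$ there is a finite set $F_n\subset\Gamma$ such that, in any minimal vanishing sum of at most $n$ elements of $\Gamma$, the ratio of any two terms lies in $\Q^\times F_n$.
\end{lemma}

\begin{proof}
Divide by any one term, so that the terms are $\gamma_i=\sqrt{q_i}\,z_i$ with $\gamma_1=1$. For a prime $\ell$, put $\ell^*=8$ if $\ell=2$ and $\ell^*=\ell$ otherwise. Let $M=\prod_{\ell\leq n^2}\ell^*$. Choose a multiple $N$ of $M$ such that all $\sqrt{q_i}$ lie in $\Q(\mu_N)$ and all $z_i$ lie in $\mu_N$.

The Galois group $(\Z/N)^\times$ has one factor for each prime $\ell\mid N$. A square in the $\ell$-factor fixes every $\sqrt{q_i}$ and every root of unity of order prime to $\ell$. Let $\omega_i$ be the component of $z_i$ whose order is a power of $\ell$.

In the $\ell$-factor, the residues congruent to $1$ modulo $\ell^*$ form a group of squares. Averaging over this group fixes $\gamma_i$ if $\omega_i^{\ell^*}=1$, and gives zero otherwise. The terms that remain form a vanishing subsum containing $\gamma_1$. By minimality, $\omega_i^{\ell^*}=1$ for all $i$.

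Now let $\ell>n^2$, and let $\omega$ be a primitive $\ell$th root of unity. Grouping the terms by $\omega_i$ gives $\sum_kC_k\omega^k=0$, with at most $n$ non-zero $C_k$. The squares in the $\ell$-factor fix each $C_k$, so $\sum_kC_k\omega^{kx}=0$ for every non-zero quadratic residue $x$. By the evaluation of Gauss sums, the average of $\omega^{ax}$ over these $x$ has modulus at most $1/(\sqrt\ell-1)$ when $\ell\nmid a$. Take $|C_{k_0}|$ maximal, multiply by $\omega^{-k_0x}$ and average:
\begin{equation}
|C_{k_0}|\leq\frac{n-1}{\sqrt\ell-1}\,|C_{k_0}|.
\end{equation}
Hence all $C_k$ vanish. Since $C_0$ is a subsum containing $\gamma_1$, minimality gives $\omega_i=1$ for all $i$.

Thus every $z_i$ lies in $\mu_M$. Averaging over the automorphisms that fix $\Q(\mu_M)$ removes exactly the terms with $\sqrt{q_i}\notin\Q(\mu_M)$, so by minimality there are none. This field has finitely many quadratic subfields, which leaves finitely many possibilities for $q_i$ modulo squares.
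\end{proof}

The second lemma passes to arbitrary complex coefficients. It uses a determinant argument of the kind familiar from uniform bounds for equations in roots of unity \cite{Schlickewei,Evertse}. The corresponding finiteness property for general groups is studied in \cite{MannPairs}.

\begin{lemma}
\label{linear}
For every subspace $W\subset\C^n$ there is a set $F\subset\Gamma$, of size bounded in terms of $n$, with the following property. The support of any $\Gamma$-vector $x\in W$ can be partitioned into classes such that the restriction of $x$ to each class lies in $W$, and $x_i/x_j\in\Q^\times F$ whenever $i,j$ are in the same class.
\end{lemma}

\begin{proof}
We may replace $W$ by the span of its $\Gamma$-vectors, and choose a basis of $t$ such vectors. Then $x\in W$ exactly when all minors of order $t+1$ of the matrix formed from this basis and $x$ vanish. Expanding fully gives at most $2^n$ equations
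\begin{equation}
\sum_\nu \gamma_\nu\,x_{j(\nu)}=0,
\label{minors}
\end{equation}
each with at most $n!$ terms. The coefficients $\gamma_\nu\in\Gamma$ do not depend on $x$.

Given a $\Gamma$-vector $x\in W$, split the non-zero terms of each equation into minimal vanishing subsums. Join two indices if they occur in a common subsum, and take the connected components as the classes. Each subsum involves only one class. Hence the restriction of $x$ to a class satisfies every equation (\ref{minors}) and lies in $W$.

If two indices are joined through terms $\nu$ and $\nu'$, Lemma \ref{mann} gives
\begin{equation}
x_{j(\nu)}/x_{j(\nu')}\in\Q^\times F_{n!}\,\gamma_{\nu'}/\gamma_\nu.
\end{equation}
Take $F$ to consist of all products of at most $n$ elements of the sets $F_{n!}\gamma_{\nu'}/\gamma_\nu$, including the empty product.
\end{proof}

Lemma \ref{linear} does not apply directly to (\ref{survive}), because the global phase $c$ varies with $\psi$ and need not lie in $\Gamma$. The main work is to show that it has boundedly many values.

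\begin{proof}[Proof of Theorem \ref{families}]
Let $\psi$ be an indecomposable survivor. Write $A$ for its support and $B$ for that of $\psi'$, regarded as disjoint index sets. Multiplying $\psi$ and $\psi'$ by roots of unity, which only changes $c$, we may make the first non-zero entry of each positive.

\emph{Step 1: there are boundedly many patterns of phases.} Apply Lemma \ref{linear} to the space of pairs of matrices
\begin{equation}
W=\{(P,P'):P'=UPU^\dagger\}\subset\C^{2d^2},
\end{equation}
which contains the $\Gamma$-vector $(\psi\psi^\dagger,\psi'\psi'^\dagger)$. This partitions the non-zero entries of the two matrices into classes. There are boundedly many possibilities for $A$, $B$ and the partition, so we may fix them.

Give the entry in position $(j,l)$ of either matrix the \emph{exponent} $e_j-e_l\in\Z^{A\sqcup B}$. Exponents lie in the lattice $\Lambda_0$ of vectors whose coordinates sum to zero on $A$ and on $B$ separately. Let $\Lambda\subset\Lambda_0$ be generated by the differences between exponents of entries in the same class. We claim that $\Lambda$ has finite index in $\Lambda_0$.

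If not, there is an integer vector $\eta$ orthogonal to $\Lambda$ but not to $\Lambda_0$. For $|w|=1$, put
\begin{equation}
\psi_j(w)=w^{\eta_j}\psi_j,\qquad\psi'_k(w)=w^{\eta_k}\psi'_k.
\end{equation}
This multiplies all matrix entries in a class by the same power of $w$, so the new pair of matrices still lies in $W$. Hence
\begin{equation}
U\psi(w)=c(w)\psi'(w),\qquad|c(w)|=1.
\end{equation}
Any coordinate in $B$ shows that $c(w)$ is a Laurent polynomial. As it has constant modulus on the circle, it is a monomial $cw^u$. Comparing powers of $w$, we find that $U$ maps the part of $\psi$ with $\eta_j=n$ to the part of $c\psi'$ with $\eta_k=n-u$, for every $n$. Since $\psi$ is indecomposable, $\eta$ is constant on $A$, and then also on $B$. So $\eta$ is orthogonal to $\Lambda_0$, a contradiction.

Only finitely many lattices $\Lambda$ arise for a given $d$, so the index is bounded. The phases of the entries of $\psi$ and $\psi'$ define a character of $\Lambda_0$. On each generator of $\Lambda$ its value is, up to sign, the phase of an element of $F$. There are therefore boundedly many possible restrictions to $\Lambda$, and each has $[\Lambda_0:\Lambda]$ extensions. With our normalisation, the character determines all the phases. Thus
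\begin{equation}
\psi=Zr,\qquad\psi'=Z'r',
\end{equation}
where $r,r'$ are real and the diagonal unitaries $Z,Z'$ come from a bounded list.

\emph{Step 2: there are boundedly many values of $c$.} The unitary $V=Z'^\dagger UZ$ satisfies $Vr=cr'$. Taking complex conjugates gives $\bar Vr=\bar cr'$, that is, $V^{\mathsf T}r'=cr$. Hence
\begin{equation}
V^{\mathsf T}Vr=c^2r.
\end{equation}
So $c^2$ is an eigenvalue of one of boundedly many matrices.

\emph{Step 3.} For each such $c$, apply Lemma \ref{linear} to the space $\{(x,x'):Ux=cx'\}$, which contains $(\psi,\psi')$. Two or more classes would give a decomposition of $\psi$, so there is only one. All ratios of non-zero entries of $\psi$ then lie in boundedly many cosets of $\Q^\times$. Absorbing signs into $v$ gives (\ref{family}).
\end{proof}

\section{Counting the Exceptions}
\label{counting}

A \emph{family} consists of the indecomposable survivors of the form (\ref{family}) with a given $v$, and with a given support $B$ for $U\psi$. There are boundedly many non-empty families. For each, let $A$ be the support of $v$, and put $a=|A|$ and $b=|B|$. Its members lie in the space of vectors that are supported in $A$ and whose images are supported in $B$. We call the dimension $t$ of this space the \emph{rank} of the family, so that
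\begin{equation}
1\leq t\leq\min(a,b).
\end{equation}

Let $R(N)$ be the number of members of a family, counted up to overall phase, for which every $n_j=|\psi_j|^2$ is an integer and $\sum_jn_j=N$.

\begin{lemma}
\label{count}
If $t=1$, then $R(N)\leq1$. If $t=2$, then $\sum_{N\leq L}R(N)\leq L(1+\log L)$ for $L\geq1$. If $t\geq2$, then $R(N)\ll N^{t/2-1+\epsilon}$.
\end{lemma}

\begin{proof}
Fix the overall phase so that $\psi_j=\sqrt{n_j}\,v_j/|v_j|$ on $A$. The case $t=1$ is immediate. Otherwise choose a set $J\subset A$ of $t$ coordinates that determine a vector of the $t$-dimensional space, and relabel so that $1\in A$.

Write $n_j=k_jy_j^2$, with $k_j$ squarefree and $y_j$ a positive integer. By (\ref{family}), the squarefree part $D_j$ of $n_1n_j$ is the same for all members. Hence any one of the $k_j$ determines all the others.

For $t=2$ and $J=\{i,j\}$, each choice of the $k$'s contributes at most
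\begin{equation}
\frac{L}{\sqrt{k_ik_j}}\leq\frac L2\left(\frac1{k_i}+\frac1{k_j}\right)
\end{equation}
members of squared length at most $L$. No value of $k_i$ or of $k_j$ occurs for two choices, and both are at most $L$. Summing proves the second claim.

For the third, suppose $R(N)>0$, so that each $D_j\leq N^2$. A prime that divides $k_1$ and none of the $D_j$ divides every $k_j$, and hence $N$. So $k_1$ divides $N\prod_jD_j$, and has $\ll N^\epsilon$ possible values. Fix $k_1$, and fix $y_j$ for $t-2$ of the indices in $J$, in at most $N^{t/2-1}$ ways. The vector $y$ now lies in a real affine space of dimension at most two, and on the ellipsoid $\sum_jk_jy_j^2=N$. This leaves either at most two points, or an ellipse in the last two coordinates of $J$.

We finish with a standard argument. If the ellipse contains five of our integer points, they determine it, so it has an equation with integer coefficients of size $N^{O(1)}$. Completing squares maps its integer points injectively to integer solutions of $u^2+Du'^2=M$, where $D$ and $M$ are positive integers and $M\leq N^{O(1)}$. The field $\Q(\sqrt{-D})$ has at most $\tau(M)$ ideals of norm $M$ and at most six units. There are therefore at most $6\tau(M)\ll N^\epsilon$ solutions.
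\end{proof}

Consider the surviving grid states made of $s$ pieces from prescribed families, of ranks $t_1,\dots,t_s$. There are boundedly many prescriptions, so it suffices to bound each. A piece has at most $p$ overall phases, and a state contains $p$ grid vectors. The number of states is thus at most
\begin{equation}
p^{s-1}\sum_{N_1+\dots+N_s=p}\ \prod_iR_i(N_i).
\label{convolution}
\end{equation}
Put $\kappa(1)=2$, and $\kappa(t)=1+t/2$ for $t\geq2$. By Lemma \ref{count}, (\ref{convolution}) is
\begin{equation}
\ll p^{\sum_i\kappa(t_i)-2+\epsilon}.
\label{crude}
\end{equation}
If all ranks are at most two and some piece has rank one, we can do better. Let that piece absorb the constraint on the sum, and sum freely over the others. With $s_2$ pieces of rank two, (\ref{convolution}) is then
\begin{equation}
\ll p^{\sum_i\kappa(t_i)-2}(\log p)^{s_2}.
\label{fine}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, upper bounds]
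A piece that meets a shared column or row is a multiple of one shared basis vector, since that component would otherwise split off. There are $s_0\leq d-m$ such pieces, each of rank one. The other pieces satisfy $a_i+b_i\geq3$ and $\sum(a_i+b_i)\leq2m$. Using also $a_i+b_i\geq2t_i$, each of them obeys
\begin{equation}
3\kappa(t_i)\leq2(a_i+b_i)-\delta_i,
\end{equation}
where $\delta_i=0$ for rank one, $\delta_i=2$ for rank two, and $\delta_i=9/2$ for higher rank. Let $E$ be the sum of $\kappa(t_i)$ over these other pieces, and put $E_*=2m-2g$. Since $3E_*=4m-2h$, summing gives
\begin{equation}
3(E-E_*)\leq2h-\sum_i\delta_i,\qquad0\leq h\leq2.
\label{budget}
\end{equation}
If some rank exceeds two, then $E<E_*$. Otherwise $E-E_*$ is an even integer smaller than $2$, so $E\leq E_*$. In either case
\begin{equation}
\sum_i\kappa(t_i)=E+2s_0\leq2d-2g.
\label{total}
\end{equation}
Dividing (\ref{crude}) by the size of the grid gives a fraction $\ll p^{-2g+\epsilon}$. This settles $d=m=4$.

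If (\ref{total}) is strict, it is strict by at least $1/2$, and the contribution is negligible. If equality holds, then $E=E_*$, $s_0=d-m$ and all ranks are at most two. Equation (\ref{budget}) then gives $s_2\leq h$, and (\ref{fine}) proves the upper bound in (\ref{sharp}), provided that some piece has rank one. If none does, then $d=m$ and $m-g=s_2\leq h$. This forces $m=2$ or $m=4$.

Finally, let $d=m=2$. Each piece has $a+b\geq3$, so a survivor is a single piece. A family of rank one contributes at most one state. In a family of rank two we have $n_1n_2=Dy^2$, with $D$ fixed and $y$ an integer, so
\begin{equation}
(n_1-n_2)^2+D(2y)^2=p^2.
\end{equation}
This has at most $6\tau(p^2)$ solutions, which proves the upper bound in (\ref{qubit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, lower bounds]
We use the orthogonal matrices
\begin{equation}
U_2=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
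U_3=\frac1{\sqrt6}\begin{pmatrix}\sqrt2&\sqrt2&-\sqrt2\\2&-1&1\\0&\sqrt3&\sqrt3\end{pmatrix}.
\end{equation}
For $z,z'\in\mu_p$, positive integers $k,l$, and coprime integers $x>y>0$, they act by
\begin{align}
z\sqrt{2k}\,(x,y)&\mapsto z\sqrt k\,(x+y,x-y),\label{two}\\
(z\sqrt{3k},z'\sqrt l,z'\sqrt l)&\mapsto(z\sqrt k,z\sqrt{2k},z'\sqrt{2l}).\label{three}
\end{align}
The squared lengths are $2k(x^2+y^2)$ and $3k+2l$. Up to squared length $p/2d$ there are $\gg p^2\log p$ vectors of type (\ref{two}), because the sum of $1/(x^2+y^2)$ over coprime pairs grows logarithmically. In the same range there are $\gg p^4$ vectors of type (\ref{three}), and $\gg p^2$ choices of $z\sqrt k$ for a shared coordinate.

Let $U$ be the direct sum of $h$ copies of $U_2$, $g-h$ copies of $U_3$, and $d-m$ copies of the $1\times1$ identity. It has $m(U)=m$. Outside the two excluded cases there is a block of size one or three, which we reserve. Fill every other block with one of the vectors just counted. The reserved block must supply the remaining squared length, which lies between $p/2$ and $p$. It can do so in $p$ ways if it has size one, and in $\gg p^3$ ways if it has size three. Dividing by $p$ for the global phase, the number of strict survivors is
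\begin{align}
&\gg p^{2(d-m)+4(g-h)+2h-2}(\log p)^h\nonumber\\
&=p^{2d-2-2g}(\log p)^h.
\end{align}

For $d=m=4$, take the direct sum of $U_2$ and a rotation with first column $(1,\sqrt2)/\sqrt3$. The vectors $(z\sqrt{2k},0,z'\sqrt{3l},0)$ with $2k+3l=p$ give $\gg p^2$ strict survivors. For $d=m=2$, the state $e_1$ strictly survives the rotation with first column $(1,\sqrt{p-1})/\sqrt p$.
\end{proof}

The divisor function in (\ref{qubit}) cannot be removed. Let $p=2P$, where all prime factors of $P$ are congruent to $1$ modulo $4$. Each divisor $n>1$ of $P$ with $\omega$ distinct prime factors equals $x^2+y^2$ for $2^{\omega-1}$ coprime pairs $x>y>0$. So (\ref{two}) gives $(\tau(P^2)-1)/2$ strict survivors, while $\tau(p^2)=3\tau(P^2)$.

\begin{proof}[Proof of Theorem \ref{mub}]
For a piece of rank $t_i$, the submatrix of $U$ with rows $B_i$ and columns $A_i$ has $t_i$ singular values equal to one. Its squared Hilbert-Schmidt norm is $a_ib_i/d$, so $t_i\leq a_ib_i/d$. This is the argument behind the Donoho-Stark uncertainty principle \cite{DonohoStark}. Since the supports are disjoint, the Cauchy-Schwarz inequality gives $\sum_i\sqrt{t_i}\leq\sqrt d$.

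The ratio $\kappa(t)/\sqrt t$ equals $2$ at $t=1$, and is increasing for $t\geq2$. For $d\geq12$ its maximum over $1\leq t\leq d$ is therefore $(1+d/2)/\sqrt d$. Hence $\sum_i\kappa(t_i)\leq1+d/2$, and (\ref{crude}) gives the upper bound.

For the Hadamard transform $U_2^{\otimes n}$, with $d=2^n$ dividing $p$, take $\psi=\sqrt d\,x$ where $x\in\Z^d$ and $|x|^2=p/d$. Then $U\psi$ is an integer vector, and $-1\in\mu_p$, so $\psi$ survives strictly. For $d\geq5$, every positive integer $N$ has $\gg N^{d/2-1}$ representations as a sum of $d$ squares \cite{Grosswald}. Each state is counted twice, so the lower bound follows.
\end{proof}

\section{The Claim that IST is Local}

We now return to (\ref{exclusion}). As in \cite{HHP}, a counterfactual keeps the prepared state and the other parties' exact settings fixed, and has probability zero if the state fails the rationality conditions in the new basis. Equation (\ref{exclusion}) therefore holds for every state that does not survive the change from $Y$ to $Y'$.

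\begin{corollary}
Consider a Bell experiment with any number of parties and total dimension $d$. Let Bob's bases $Y,Y'$ be non-commuting and related by a unitary $u$ of dimension $d_B$.

(a) Equation (\ref{exclusion}) holds for all grid states except a fraction at most $S_p(d,m)$, where $m=m(u)\,d/d_B$. If $d_B=2$, the fraction is $\ll p^{-d+\epsilon}$.

(b) Let the state be the singlet and let $p$ be even. Of the $p^2/2-p+2$ exact directions $X$ that Alice can use together with $Y$, all but $O(\tau(p^2))$ satisfy (\ref{exclusion}).
\end{corollary}

\begin{proof}
(a) The change of basis is $I\otimes u$, a direct sum of $d/d_B$ copies of $u$, and Theorem \ref{main} applies. A piece lies within one block. If $d_B=2$, each block holds at most one piece, which has $\kappa=2$. Then $\sum_i\kappa(t_i)\leq d$, and we apply (\ref{crude}).

(b) The component of the normalised singlet along Alice's first basis vector is Bob's spin state along $-X$, divided by $\sqrt2$. If the singlet is a grid state in the context $XY$, then this spin state is a grid state in the basis $Y$, with squared amplitudes that are multiples of $2/p$. Conversely, every such direction occurs for suitable phases of Alice's basis vectors. These directions are the two poles and $p$ points on each of $p/2-1$ circles of latitude. If the singlet survives, so does the spin state, and (\ref{qubit}) applies.
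\end{proof}

No assumption has been made about the rationality of $Y\cdot Y'$, or of the azimuth of $Y'$. If one ignores counterfactual phases and asks only that $X\cdot Y'$ be rational, Theorem \ref{eight} still leaves at most eight directions on each circle of latitude. The bound in (a) can be reached by a local change of setting: a qutrit with $u=U_3$ gives the order $p^{-2d/3}$ of Theorem \ref{main}.

The exceptions cannot be dropped. Take $Y=(0,0,1)$, $Y'=(1,0,0)$ and $X=(3/5,0,4/5)$. The singlet has real amplitudes in both contexts, with squares $1/20$ and $9/20$ in the first and $1/10$ and $2/5$ in the second. Whenever $20$ divides $p$, the rationality conditions allow both.

It is important to be clear about the scope of these results. They concern a counterfactual basis that is fixed relative to the actual one, and they count grid states with equal weight. If the exact counterfactual setting may be readjusted for each state, as is allowed for a single counterfactual in \cite{Palmer2026a}, an admissible setting can be found. We have established the exclusion from which \cite{HHP} infers local causality. We have not addressed whether that inference captures Bell's notion of locality, or whether {\sc IST} is $\psi$-epistemic.

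\section{Conclusion}

We have shown that the rationality conditions of Invariant Set Theory exclude any given non-commuting counterfactual measurement for almost all grid states, in every finite dimension. The exceptions are sums of pieces from boundedly many families, however the counterfactual basis is chosen. Apart from two small cases, their largest possible frequency has order $(\log p)^{3g-m}/p^{2g}$, with $g=\lceil m/3\rceil$, and is attained by a direct sum of explicit blocks of size at most three. Niven's theorem is thus the simplest instance of a general form of complementarity in discretised Hilbert space.

\end{document}
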